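\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\numberwithin{equation}{section}

\title{\Large A short proof that $r$-regular Hamiltonian graphs with $r\ge17$\\
have a second Hamilton cycle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Sheehan conjectured that no $4$-regular graph has exactly one Hamilton cycle. Liu, Liu, and Ning recently proved the corresponding statement for all degrees $r\ge17$, using Harris's analysis of the Moser--Tardos algorithm. We give a short, self-contained proof of their theorem. It keeps their random construction and replaces the resampling theory and the enumeration of minimal transversals by two elementary inductions. The only numerical input is the inequality $ek(k+1)\le(3/2)^k$ for $k\ge17$.
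\end{abstract}

\section{Introduction}

Graphs in this note are finite and simple. We are concerned with the degrees $r\ge3$ for which an $r$-regular graph cannot have exactly one Hamilton cycle. Smith (see Tutte~\cite{Tutte}) settled the case $r=3$, and Thomason~\cite{Thomason} settled every odd $r$. The first even case is the subject of a conjecture from 1975.

\begin{conjecture}[\cite{Sheehan}]
No $4$-regular graph has exactly one Hamilton cycle.
\end{conjecture}

For large degrees, Thomassen~\cite{Thomassen97,Thomassen98} reduced the problem to finding a suitable dominating set, and found one with the Lov\'asz Local Lemma when $r\ge300$. The bound was lowered to $73$ by Hor\'ak and Stacho~\cite{HS} and to $23$ by Haxell, Seamone, and Verstra\"ete~\cite{HSV}. The best bound to date is due to Liu, Liu, and Ning.

\begin{theorem}[\cite{LLN}, Theorem~1.3]\label{thm:main}
If $r\ge17$, then every Hamiltonian $r$-regular graph has at least two Hamilton cycles.
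\end{theorem}

Their proof relies on Harris's convergence criterion for the Moser--Tardos algorithm and on his bound for the distribution of its output~\cite{Harris,MT}. Our purpose is to prove Theorem~\ref{thm:main} from first principles.

Given a Hamilton cycle $C$ of $G$, call the edges of $C$ \emph{red} and all other edges \emph{green}. A vertex set is \emph{red-stable} if it spans no red edge, and \emph{green-dominating} if each vertex outside it is joined to it by a green edge. A \emph{transversal} of a family of sets is a set intersecting all of them. As in~\cite{LLN}, the main step concerns set systems on a cycle.

\begin{theorem}\label{thm:transversal}
Let $k\ge2$ and $\Delta\ge1$ be integers such that
\begin{equation}\label{eq:condition}
e(k+1)\Delta\le(3/2)^k .
\end{equation}
Let $\mathcal D$ be a family of $k$-sets of vertices of a cycle $C$, with no vertex in more than $\Delta$ of them. Then $\mathcal D$ has a red-stable transversal.
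\end{theorem}

The case $\Delta=k\ge17$ is Theorem~1.4 of~\cite{LLN}. We prove existence only, whereas~\cite{LLN} also provides an algorithm.

We write $[n]=\{1,\dots,n\}$, and $d_G(v)$ and $N_G[v]$ for the degree and the closed neighborhood of $v$ in $G$. Section~\ref{sec:parity} recalls the parity results of Thomason and Thomassen, with proofs. Section~\ref{sec:transversal} proves Theorems~\ref{thm:transversal} and~\ref{thm:main}.

\subsection{Outline of the proof}

By Thomassen's criterion, it suffices to find a red-stable transversal of the closed green neighborhoods. Writing the cycle out twice turns this into a problem on a path, with no exceptional vertex to be treated separately. On the path we select each even vertex with probability $1/3$, and then add every odd vertex that has no selected neighbor. This is the rule of~\cite{LLN}, with $1/3$ in place of $13/40$.

To show that the result can be a transversal, we allow some statements of the form ``$b$ is selected'' or ``$b$ is not selected'' to count as true regardless of the outcome. If all of them count as true, success is certain. We show by induction that withdrawing one statement divides the probability of success by at most $1+1/k$ (Lemma~\ref{lem:step}). The induction step needs a bound on the conditional probability of missing one set, which we obtain by reading that set from left to right (Lemma~\ref{lem:miss}).

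The induction is modeled on the proof of the Local Lemma~\cite{EL} and on the counting arguments of Rosenfeld~\cite{Rosenfeld} and Wanless and Wood~\cite{WW}. Treating the two values of a variable separately is the idea of the lopsided Local Lemma~\cite{ES}, as used in~\cite{GST,Harris,LLN}. Comparing the conditioned distribution with the original one is also a known device; see Haeupler, Saha, and Srinivasan~\cite{HSS}. Copies of an opened Hamilton cycle are chained together, for another purpose, by Goedgebeur et al.~\cite[Lemma~2]{GJLSZ}.

\section{Parity tools}\label{sec:parity}

Both lemmas in this section, and their proofs, are classical.

\begin{lemma}[Thomason~\cite{Thomason}]\label{lem:lollipop}
Let $xy$ be an edge of a Hamilton cycle of a graph $F$. If every Hamilton path of $F$ that starts with $x,y$ ends at a vertex of odd degree, then $F$ has a second Hamilton cycle.
\end{lemma}

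\begin{proof}
Form an auxiliary graph on the Hamilton paths $x_1x_2\cdots x_n$ with $x_1=x$ and $x_2=y$. Join such a path to $x_1\cdots x_ix_nx_{n-1}\cdots x_{i+1}$ whenever $2\le i\le n-2$ and $x_ix_n\in E(F)$; this relation is symmetric. The path has degree $d_F(x_n)-2$ if $x_nx_1\in E(F)$, and degree $d_F(x_n)-1$ otherwise. So the paths of odd degree correspond to the Hamilton cycles through $xy$, and the number of these cycles is even.
\end{proof}

\begin{lemma}[Thomassen~\cite{Thomassen97,Thomassen98}]\label{lem:thomassen}
If a graph $G$ with a Hamilton cycle $C$ has a red-stable green-dominating set $S$, then $G$ has a second Hamilton cycle.
\end{lemma}

\begin{proof}
The set $S$ is nonempty, and $C-S$ consists of $|S|$ paths. Obtain $F$ from $C$ by adding, for each vertex that is an end of one of these paths, one green edge from it to $S$. These ends have degree $3$ in $F$, and $F-S=C-S$.

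Let $P$ be a Hamilton path of $F$ that starts in $S$. Then $P-S$ has at most $|S|$ components, with equality only if $P$ ends outside $S$. As $P-S$ is a spanning subgraph of $C-S$, the two must coincide. Hence $P$ ends at an end of a path of $C-S$, and Lemma~\ref{lem:lollipop} applies to any red edge $xy$ with $x\in S$.
\end{proof}

\section{Red-stable transversals and the main theorem}\label{sec:transversal}

\subsection{Reduction to a path}

Let $k$, $\Delta$, $\mathcal D$, and $C=v_1\cdots v_nv_1$ be as in Theorem~\ref{thm:transversal}. Let $\mathcal D^*$ consist of the sets $\{i:v_i\in D\}$ and $\{n+i:v_i\in D\}$ for $D\in\mathcal D$. These are $k$-subsets of $[2n]$, and no integer lies in more than $\Delta$ of them.

\begin{lemma}\label{lem:path}
If $\mathcal D^*$ has a transversal $S$ containing no two consecutive integers, then $\mathcal D$ has a red-stable transversal.
\end{lemma}

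\begin{proof}
Both $S_1=\{v_i:i\in S\cap[n]\}$ and $S_2=\{v_i:i\in[n],\ n+i\in S\}$ are transversals of $\mathcal D$, and neither spans a red edge other than possibly $v_nv_1$. One of $n$ and $n+1$ is not in $S$, so $v_n\notin S_1$ or $v_1\notin S_2$. Thus $S_1$ or $S_2$ is red-stable.
\end{proof}

\subsection{The random set and two inductions}

A \emph{literal} is a pair $(b,i)$ with $b\in\{0,2,4,\dots,2n\}$ and $i\in\{0,1\}$. For any set $M$ of literals, define
\[
S(M)=\{v\in[2n]\text{ even}:(v,1)\in M\}\cup
\{v\in[2n]\text{ odd}:(v-1,0),(v+1,0)\in M\}.
\]
Call $M$ \emph{good} if $S(M)$ is a transversal of $\mathcal D^*$. Supersets of good sets are good, and the set of all literals is good.

An \emph{assignment} is a set $\xi$ containing exactly one of $(b,0)$ and $(b,1)$ for each $b$. For an assignment, $S(\xi)$ contains no two consecutive integers, so our task is to find a good assignment. We use $\Pr$ for the distribution in which, independently for each $b$, the assignment contains $(b,0)$ with probability $2/3$ and $(b,1)$ with probability $1/3$.

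Put $\gamma=1+1/k$ and $\theta=2\gamma/3$. Then $1/2\le\theta\le1$, and \eqref{eq:condition} together with $\gamma^k<e$ gives
\begin{equation}\label{eq:theta}
\Delta\theta^k\le\frac1{k+1}=1-\frac1\gamma .
\end{equation}
Give weight $\theta$ to each literal $(b,0)$ and weight $\theta/2$ to each literal $(b,1)$, so that the weight of a literal is $\gamma$ times its probability. For a set $\sigma$ of literals, let $w(\sigma)$ be the product of the weights of its members.

We say that $(b,0)$ \emph{blocks} $b$, and that $(b,1)$ \emph{blocks} $b-1$ and $b+1$. Thus $v\in[2n]$ is outside $S(\xi)$ exactly when some literal of the assignment $\xi$ blocks $v$.

\begin{lemma}\label{lem:miss}
Let $\mu$ be a probability distribution on assignments such that $\mu(\sigma\subseteq\xi)\le w(\sigma)$ for every set $\sigma$ of literals. Let $D\subseteq[2n]$. If exactly $u$ elements of $D$ are blocked by no literal of $\sigma$, then
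\[
\mu\bigl(\sigma\subseteq\xi\text{ and }S(\xi)\cap D=\varnothing\bigr)\le w(\sigma)\,\theta^{u}.
\]
\end{lemma}

\begin{proof}
Denote the left side by $m(\sigma)$. We use induction on $u$, the case $u=0$ being the hypothesis. Let $v$ be the least unblocked element of $D$. Every assignment counted by $m(\sigma)$ blocks $v$, and we extend $\sigma$ accordingly. In each case below, the added literals are not in $\sigma$. By the choice of $v$, the only element of $D$ that they newly block is $v$, except that $(v+1,1)$ may also block $v+2$.

If $v$ is even, then
\[
m(\sigma)=m\bigl(\sigma\cup\{(v,0)\}\bigr)\le w(\sigma)\,\theta\cdot\theta^{u-1}=w(\sigma)\,\theta^u .
\]
If $v$ is odd and $(v-1,0)\in\sigma$, then, since $1/2\le\theta\le1$,
\[
m(\sigma)=m\bigl(\sigma\cup\{(v+1,1)\}\bigr)\le w(\sigma)\,\frac\theta2\cdot\theta^{u-2}\le w(\sigma)\,\theta^u .
\]
If $v$ is odd and $(v-1,0)\notin\sigma$, then
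\begin{align*}
m(\sigma)&=m\bigl(\sigma\cup\{(v-1,1)\}\bigr)+m\bigl(\sigma\cup\{(v-1,0),(v+1,1)\}\bigr)\\
&\le w(\sigma)\Bigl(\frac\theta2\cdot\theta^{u-1}+\frac{\theta^2}2\cdot\theta^{u-2}\Bigr)=w(\sigma)\,\theta^u .\qedhere
\end{align*}
\end{proof}

For a set $L$ of literals, let $f(L)=\Pr(L\cup\xi\text{ is good})$.

\begin{lemma}\label{lem:step}
For every set $L$ of literals and every literal $\ell$, we have $f(L\cup\{\ell\})\le\gamma f(L)$.
\end{lemma}

\begin{proof}
We use induction on the number of literals outside $L$. The claim is trivial if $\ell\in L$, so assume $\ell\notin L$ and put $L'=L\cup\{\ell\}$. Adding literals to $L'$ one at a time, the induction hypothesis gives
\begin{equation}\label{eq:many}
f(L'\cup\sigma)\le\gamma^{|\sigma|}f(L')\qquad\text{for every set $\sigma$ of literals}.
\end{equation}
Taking all literals for $\sigma$ shows that $f(L')>0$. Let $\mu$ be the distribution of $\xi$ conditioned on $L'\cup\xi$ being good.

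We first check that $\mu$ satisfies the hypothesis of Lemma~\ref{lem:miss}. We may assume that $\sigma$ has at most one literal for each $b$, since otherwise $\mu(\sigma\subseteq\xi)=0$. Let $\xi'$ be the part of $\xi$ on the indices $b$ that do not occur in $\sigma$. If $\sigma\subseteq\xi$ and $L'\cup\xi$ is good, then $L'\cup\sigma\cup\xi'$ is good. Under $\Pr$, this last event is independent of the event $\sigma\subseteq\xi$ and has probability at most $f(L'\cup\sigma)$. By \eqref{eq:many},
\[
\mu(\sigma\subseteq\xi)\le\Pr(\sigma\subseteq\xi)\,\frac{f(L'\cup\sigma)}{f(L')}
\le\gamma^{|\sigma|}\Pr(\sigma\subseteq\xi)=w(\sigma).
\]

Now suppose that $L'\cup\xi$ is good and $L\cup\xi$ is not. Then $\ell\notin\xi$, and some $D\in\mathcal D^*$ meets $S(L'\cup\xi)$ but not $S(L\cup\xi)$. In particular, $S(\xi)\cap D=\varnothing$. We bound the $\mu$-probability of this by summing over $D$.

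If $\ell=(b,1)$, then $b\in D$. There are at most $\Delta$ such sets $D$, and each contributes at most $\theta^k$, by Lemma~\ref{lem:miss} with $\sigma=\varnothing$.

If $\ell=(b,0)$, then $(b,1)\in\xi$, and $j_D=|D\cap\{b-1,b+1\}|$ is $1$ or $2$. By Lemma~\ref{lem:miss} with $\sigma=\{(b,1)\}$, the set $D$ contributes at most $(\theta/2)\,\theta^{k-j_D}\le(j_D/2)\,\theta^k$. The numbers $j_D$ add up to at most $2\Delta$.

In both cases the total is at most $\Delta\theta^k$. Hence, by \eqref{eq:theta},
\[
\frac{f(L)}{f(L')}=\mu(L\cup\xi\text{ is good})\ge1-\Delta\theta^k\ge\frac1\gamma .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:transversal}]
There are $2n+2$ literals, and $f$ equals $1$ on the set of all of them. Lemma~\ref{lem:step} therefore gives $f(\varnothing)\ge\gamma^{-(2n+2)}>0$. So there is a good assignment $\xi$, and Lemma~\ref{lem:path} applies to $S(\xi)$.
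\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $C$ be a Hamilton cycle of an $r$-regular graph $G$. For $r=17$, apply Lemma~\ref{lem:lollipop} to $G$. For $r\ge18$, put $k=\Delta=r-1$. Condition \eqref{eq:condition} holds at $k=17$ because $(3/2)^4>5$ and
\[
e\cdot18\cdot17<918<\tfrac32\cdot5^4<(3/2)^{17}.
\]
It holds for all larger $k$, since passing from $k$ to $k+1$ multiplies $ek(k+1)$ by $(k+2)/k<3/2$.

Let $H=G-E(C)$ and $\mathcal D=\{N_H[v]:v\in V(G)\}$. The graph $H$ is $(k-1)$-regular, so the members of $\mathcal D$ have size $k$ and each vertex lies in at most $k$ of them. Theorem~\ref{thm:transversal} gives a red-stable set meeting every $N_H[v]$. This set is green-dominating, and Lemma~\ref{lem:thomassen} yields a second Hamilton cycle.
\end{proof}

\section*{Statement of AI}
This note was written by an AI model. The proofs use no computer calculation.

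\begin{thebibliography}{99}
\small

\bibitem{EL}
P.~Erd\H{o}s and L.~Lov\'asz, Problems and results on $3$-chromatic hypergraphs and some related questions, in: \emph{Infinite and Finite Sets}, North-Holland, 1975, 609--627.

\bibitem{ES}
P.~Erd\H{o}s and J.~Spencer, Lopsided Lov\'asz Local Lemma and Latin transversals, \emph{Discrete Appl. Math.} 30 (1991), 151--154.

\bibitem{GST}
H.~Gebauer, T.~Szab\'o, and G.~Tardos, The Local Lemma is asymptotically tight for SAT, \emph{J. ACM} 63 (2016); arXiv:1006.0744.

\bibitem{GJLSZ}
J.~Goedgebeur, J.~Jooken, O.-H.~S. Lo, B.~Seamone, and C.~T. Zamfirescu, Few hamiltonian cycles in graphs with one or two vertex degrees, \emph{Math. Comp.} 93 (2024); arXiv:2211.08105.

\bibitem{HSS}
B.~Haeupler, B.~Saha, and A.~Srinivasan, New constructive aspects of the Lov\'asz Local Lemma, \emph{J. ACM} 58 (2011), Article 28.

\bibitem{Harris}
D.~G. Harris, Lopsidependency in the Moser--Tardos framework: beyond the Lopsided Lov\'asz Local Lemma, \emph{ACM Trans. Algorithms} 13 (2016); arXiv:1610.02420.

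\bibitem{HSV}
P.~Haxell, B.~Seamone, and J.~Verstra\"ete, Independent dominating sets and hamiltonian cycles, \emph{J. Graph Theory} 54 (2007), 233--244.

\bibitem{HS}
P.~Hor\'ak and L.~Stacho, A lower bound on the number of hamiltonian cycles, \emph{Discrete Math.} 222 (2000), 275--280.

\bibitem{LLN}
H.~Liu, X.~Liu, and B.~Ning, Every $r$-regular Hamiltonian graph with $r\ge17$ contains a second Hamilton cycle, arXiv:2611.06985 (2026).

\bibitem{MT}
R.~A. Moser and G.~Tardos, A constructive proof of the general Lov\'asz Local Lemma, \emph{J. ACM} 57 (2010); arXiv:0903.0544.

\bibitem{Rosenfeld}
M.~Rosenfeld, Another approach to non-repetitive colorings of graphs of bounded degree, \emph{Electron. J. Combin.} 27 (2020); arXiv:2006.09094.

\bibitem{Sheehan}
J.~Sheehan, The multiplicity of Hamiltonian circuits in a graph, in: \emph{Recent Advances in Graph Theory}, Academia, Prague, 1975, 477--480.

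\bibitem{Thomason}
A.~G. Thomason, Hamiltonian cycles and uniquely edge colourable graphs, \emph{Ann. Discrete Math.} 3 (1978), 259--268.

\bibitem{Thomassen97}
C.~Thomassen, Chords of longest cycles in cubic graphs, \emph{J. Combin. Theory Ser. B} 71 (1997), 211--214.

\bibitem{Thomassen98}
C.~Thomassen, Independent dominating sets and a second Hamiltonian cycle in regular graphs, \emph{J. Combin. Theory Ser. B} 72 (1998), 104--109.

\bibitem{Tutte}
W.~T. Tutte, On Hamiltonian circuits, \emph{J. London Math. Soc.} 21 (1946), 98--101.

\bibitem{WW}
I.~M. Wanless and D.~R. Wood, A general framework for hypergraph colouring, \emph{SIAM J. Discrete Math.} 36 (2022); arXiv:2008.00775.

\end{thebibliography}

\end{document}
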